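# A short proof of the motivic decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corti and Hanamura proved that the standard conjectures and Murre's conjecture imply a decomposition theorem for Chow motives over a quasiprojective base. We give a short proof, with no induction on strata. It uses the conjectures only over the ground field and does not need resolution of singularities. The endomorphism algebra of the perverse direct images is shown to be the cohomology of a motive over the ground field, and the projectors are obtained by solving linear equations in it.

**Contents**

1. Introduction
2. Motives, sheaves and the conjectures
3. A complete family of relative correspondences
4. Algebraicity of the projectors
5. The decomposition and its uniqueness

References

## 1. Introduction

We recall the problem, state the theorem, and describe the proof and its relation to earlier work.

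### Motivation

Let $X$ be a smooth variety and $f:X\to S$ a projective morphism. The decomposition theorem [BBD] splits $Rf_*Q_X$ into shifted intersection complexes. The projectors of such a splitting are Borel–Moore classes on $Z=X\times_SX$. One would like to choose them to be classes of cycles which are already projectors modulo rational equivalence. Intersection complexes then become Chow motives over $S$, and have Chow groups.

Corti and Hanamura [CH] did this, assuming the standard conjectures, Murre's conjecture and resolution of singularities. Their proof has three stages. They first construct the projectors on perverse cohomology, by induction on an equisingular stratification, spreading out the Lefschetz conjecture from generic fibres. They then extend S. Saito's filtration to the Chow groups of all quasiprojective varieties, compatibly with refined Gysin maps. Finally they prove uniqueness with a calculus of operators induced by correspondences on smooth covers.

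We show that one construction, made over the ground field, is enough for all three stages.

### Main result

**Theorem** (see 5.1 for the precise statement). *Let $k$ be finitely generated over its prime field. Assume the standard conjectures and Murre's conjecture for smooth projective varieties over $k$. Let $S$ be quasiprojective, $X$ smooth and $f:X\to S$ projective. Then the Chow motive of $X$ over $S$ is a direct sum of motives which realise the summands of the topological decomposition theorem. The resulting perverse filtration is canonical, and so is the decomposition of its graded pieces by supports.*

This is the main theorem of [CH] (Theorems 2 and 6.1 there), without the hypothesis on resolution of singularities.

The proof goes as follows. A smooth projective cover of a compactification of $Z$ parametrises a family of relative correspondences from which every other family is induced. It follows that the algebra $\bar A$ of endomorphisms of $\bigoplus_m{}^p\mathcal H^mRf_*Q_X$ is the cohomology of a motive over $k$, and that its product is a morphism of motives. Since homological motives are semisimple, the unique solution of a linear equation with algebraic coefficients is algebraic. The relative operator $\Lambda$ and the projectors onto supports are such solutions. The same family reduces the lifting and uniqueness statements to Murre's conjecture on the cover.

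Several ingredients are borrowed. That the lowest weight part of Borel–Moore homology is a motive under the standard conjectures is used in [CH, 5.7]; see also [Ja1, §7] and the weight complex of [GS]. The device of lifting an operator on $Z$ to a smooth cover and iterating it comes from [CH, §6]. The description of the Ext algebra and its radical is that of [CG, §8.6]. Semisimplicity is used to solve linear equations in André's deformation theorem [An], and the trace argument in 4.3 is related to that of [Ja2]. What we add is the motivic structure on $\bar A$ and its use to find all the projectors at once.

There are other approaches. Bondarko [Bo] deduces a stronger decomposition theorem from the existence of a motivic $t$-structure, using Beilinson motives, weight structures and gluing. Wildeshaus [Wi] constructs intermediate extensions in semi-primary categories of Chow motives, a method applied to quadric bundles in [CDN]. De Cataldo and Migliorini [dCM2] prove unconditionally, in characteristic zero, that the projectors on global cohomology are motivated; their result does not give cycles on $Z$. The relative Lefschetz standard conjecture, and its relation to the decomposition by perverse degree, are studied in [ACLS].

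### Summary of contents

§2 fixes notation and lists the results we quote. From [CH] we take only the category of relative motives and its realisation functor, which are needed to state the theorem. The family of correspondences is constructed in §3 and the projectors in §4. Murre's conjecture is first needed in §5, where the proof is completed.

## 2. Motives, sheaves and the conjectures

This section recalls relative motives, the topological decomposition theorem and the conjectures. It ends with a reduction to the case of a perfect field.

Varieties are quasiprojective over $k$ and may be reducible. Chow groups have rational coefficients. Cohomology is either Betti cohomology for a fixed embedding $k\subset\mathbb C$, with coefficient field $Q=\mathbb Q$, or $\ell$-adic cohomology over $\bar k$, with $Q=\mathbb Q_\ell$ and $\ell\ne\operatorname{char}k$. We write $D(S)$ for the corresponding bounded constructible derived category. Tate twists of sheaves are omitted except when we discuss weights.

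### Relative motives

**2.1 Definition** [CH, §2]. An object of $CH\mathcal M(S)$ is a triple $(X,p,r)$, where $X$ is a smooth variety with a projective morphism to $S$, $p$ is a projector and $r\in\mathbb Z$. If $Y$ has pure dimension $e$, then
$$\operatorname{Hom}\big((X,p,r),(Y,q,s)\big)=q\circ CH_{e+r-s}(X\times_SY)\circ p,$$
and in general one sums over the components of $Y$. Composition is $v\circ u=p_{13*}\delta^!(v\times u)$, where $\delta$ is the diagonal of the middle variety. We put $h_SX=(X,\Delta,0)$.

The same formula composes Borel–Moore classes. For $f:X\to S$ and $g:Y\to S$, duality gives isomorphisms
$$\operatorname{Hom}(Rf_*Q_X,Rg_*Q_Y[j])=H^{BM}_{2e-j}(X\times_SY)$$
compatible with composition (see also [CG, §8.6]). Cycle classes therefore define the realisation functor $\rho:CH\mathcal M(S)\to D(S)$, with $\rho(h_SX(r))=Rf_*Q_X[2r]$.

For $S=\operatorname{Spec}k$ we write $h$ for $h_S$, $\mathbf 1$ for the unit motive, and $H(N)$ for the cohomology of a motive $N$. Thus $H^j(h(V)(t))=H^{j+2t}(V)$.

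**2.2 Families.** The exterior product defines an associative action of $CH\mathcal M(k)$ on $CH\mathcal M(S)$, with $h(V)\otimes h_SX=h_S(V\times X)$. By the Künneth formula,
$$\rho(N\otimes M)=\bigoplus_jH^j(N)\otimes\rho(M)[-j].$$
The action and $\rho$ commute with restriction to open subsets of $S$.

For $f:X\to S$ with $X$ of pure dimension $d$, we use the notation
$$M=h_SX,\qquad K=Rf_*Q_X,\qquad Z=X\times_SX,$$
$$A=\bigoplus_jA^j,\qquad A^j=\operatorname{Hom}(K,K[j])=H^{BM}_{2d-j}(Z).$$
The algebra $A$ is finite dimensional.

A *family* parametrised by a Chow motive $N$ over $k$ is a morphism $u:N\otimes M\to M$. Its realisation amounts to a graded linear map $\tilde u:H(N)\to A$. For $g:N'\to N$ we put $u\cdot g=u\circ(g\otimes1)$. If $v$ is another family, functoriality of $\rho$ gives
$$\widetilde{u\cdot g}=\tilde u\circ H(g),\qquad \widetilde{v\circ(1\otimes u)}\,(y'\otimes y)=\tilde v(y')\,\tilde u(y).\tag{1}$$

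Concretely, a family parametrised by $h(V)(t)$ is a class $u\in CH_{d+t}(V\times Z)$. Since the diagonal of $X$ acts as the identity, $u\cdot g$ is the ordinary composite of the correspondences $g$ and $u$, and $\tilde u$ is the ordinary action of $u$ on $H^*(V)$.

### The topological theorem

We normalise intersection complexes so that $\mathcal{IC}(L)$ restricts to the local system $L$ in degree $0$.

**2.3 Theorem** ([BBD, 5.3.8, 5.4.5, 5.4.10, §6]; see also [dCM1]). *Let $X$ be smooth and $f:X\to S$ projective. Put $G^m={}^p\mathcal H^m(Rf_*Q_X)$.*

1. *There is an isomorphism $Rf_*Q_X\cong\bigoplus_mG^m[-m]$.*
2. *There is a stratification $S=T_0\sqcup\dots\sqcup T_n$ over $k$, with each $T_0\cup\dots\cup T_i$ closed and $(T_{i,\bar k})_{\rm red}$ smooth of pure dimension $d_i$, such that*
$$G^m=\bigoplus_i\mathcal{IC}(L_i^m)[d_i]$$
*for semisimple local systems $L^m_i$ on $T_i$. In particular $G^m$ is semisimple.*
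3. *If $X$ has pure dimension $d$ and $\eta$ is the class of an $f$-ample line bundle, then $\eta^j:G^{d-j}\to G^{d+j}$ is an isomorphism for all $j\ge0$.*

We fix any stratification as in (2). In the situation of 2.2, put
$$G=\bigoplus_mG^m,\qquad \bar A=\operatorname{End}(G),\qquad \bar A^j=\bigoplus_m\operatorname{Hom}(G^m,G^{m+j}).$$
The algebra $\bar A$ is semisimple. Taking perverse cohomology gives a graded homomorphism $\pi:A\to\bar A$. A splitting as in 2.3(1) identifies $A$ with $\bigoplus_{n\ge0}\operatorname{Hom}(G,G[n])$, and $\pi$ with the projection onto the term $n=0$. Hence *$\pi$ is surjective and its kernel is nilpotent*.

### The conjectures

The standard conjectures [Kl] assert that the inverse of the hard Lefschetz isomorphism is algebraic, and that the signed intersection form on primitive algebraic classes is positive definite.

Murre's conjecture [Mu] asserts that the Künneth projectors of a smooth projective variety $V$ lift to orthogonal Chow projectors $\Pi^i$ with sum $\Delta_V$, and that $\Pi^i$ kills $CH^r(V)$ for $i>2r$. It further asserts that
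$$F^\nu CH^r(V)=\bigcap_{i>2r-\nu}\operatorname{Ker}\Pi^i$$
is independent of the lifting, and that $F^1$ is the group of homologically trivial cycles.

**2.4 Consequences.** We assume both conjectures over $k$, and use them only through the following statements.

**(S)** The category $\mathcal M$ of motives over $k$ modulo homological equivalence is abelian and semisimple.

**(K)** The Künneth projectors are algebraic.

**(N)** Let $N$ be a Chow motive over $k$. Let $g:\mathbf 1\to N$ satisfy $H(g)=0$, and let $\gamma\in\operatorname{End}(N)$ satisfy $H^j(\gamma)=0$ for all $j<0$. Then $\gamma^ng=0$ for large $n$.

Statements (S) and (K) follow from the standard conjectures [Kl], [Ja2]. For (N) we use Jannsen's theorem [Ja3, 5.2]: under Murre's conjecture, a self-correspondence of degree zero which vanishes on $H^{2r-\nu}(V)$ maps $F^\nu CH^r(V)$ into $F^{\nu+1}CH^r(V)$. Write $N=(V,p,r)$. Then $g\in F^1CH^r(V)$, so $\gamma^ng\in F^{n+1}$, and $F^{2r+1}=0$.

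**2.5 Reduction to a perfect field.** Let $k'$ be the perfect closure of $k$. Extension to $k'$ changes neither rational Chow groups nor $D(S)$. So $CH\mathcal M(S)\to CH\mathcal M(S_{k'})$ is fully faithful and compatible with $\rho$.

For $S=\operatorname{Spec}k$ this functor is an equivalence. Indeed, a smooth projective $V/k'$ has a Frobenius twist $V^{(q)}$ defined over $k$. The relative Frobenius $\phi:V\to V^{(q)}$ induces an isomorphism of motives, because $\phi_*\phi^*$ and $\phi^*\phi_*$ are both multiplication by its degree.

Thus (S), (K) and (N) hold over $k'$, and it suffices to prove the theorem there. *From now on we replace $k$ by $k'$.* By [dJ], every projective variety is then the image of a smooth projective one.

## 3. A complete family of relative correspondences

This section contains all the geometry in the proof. We keep the notation of 2.2, so that $X$ has pure dimension $d$. Of the conjectures, only (S) is used.

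**3.1 Proposition.** *There are a Chow motive $W$ over $k$ and a family $\omega:W\otimes M\to M$ with the following properties.*

1. *Every family $u:N\otimes M\to M$ can be written as $u=\omega\cdot g$, where $g:N\to W$ satisfies $\operatorname{Ker}H(g)=\operatorname{Ker}\tilde u$.*
2. *The map $\pi\tilde\omega:H(W)\to\bar A$ is surjective.*

*Proof.* **Step 1. Construction.** Let $\bar Z$ be a projective compactification of $Z$, and put $B=\bar Z\setminus Z$. Choose a proper hypercover $Y_\bullet\to\bar Z$ by smooth projective varieties [De2, 6.2], [dJ]. Let $a:Y_0\to\bar Z$ be its augmentation and $\partial_0,\partial_1:Y_1\to Y_0$ its face maps. Choose also a smooth projective $Y'$ and a morphism $b:Y'\to Y_0$ with image $a^{-1}(B)$.

For a smooth projective $Y$ with components $Y_\alpha$, put $h'(Y)=\bigoplus_\alpha h(Y_\alpha)(\dim Y_\alpha-d)$. This is covariant in $Y$, and
$$H^j(h'(Y))=H_{2d-j}(Y),\qquad \operatorname{Hom}(h(V)(t),h'(Y))=CH_{d+t}(V\times Y).$$
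Set
$$W=h'(Y_0),\qquad R=h'(Y_1)\oplus h'(Y'),\qquad \iota=(\partial_{0*}-\partial_{1*},\,b_*):R\to W.$$
Let $\omega$ be the graph of $a$, restricted to $Y_0\times Z$.

Composition with a graph is push-forward [Fu, 6.2, 16.1]. So for $g\in CH_{d+t}(V\times Y_0)$ we have
$$\omega\cdot g=\big((1\times a)_*g\big)\big|_{V\times Z}.$$
Likewise, $\tilde\omega$ is $a_*$ followed by restriction to $Z$.

Push-forward along a proper surjection and restriction to an open subset are both surjective on rational Chow groups. Hence every family parametrised by $h(V)(t)$ has the form $\omega\cdot g$. Passing to direct summands, the same holds for every family. Moreover $\omega\cdot\iota=0$, because $a\partial_0=a\partial_1$ and $ab(Y')\subset B$.

**Step 2. Weights.** We claim that
$$\operatorname{Ker}\tilde\omega=\operatorname{Im}H(\iota).\tag{2}$$
This claim and assertion (2) of the proposition can be checked after extending scalars to $\mathbb Q_\ell$. By the comparison theorem [BBD, 6.1.2], we may use $\ell$-adic cohomology for both.

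Choose a geometric Frobenius element of $\operatorname{Gal}(\bar k/k)$ at a closed point of good reduction for the finitely many smooth projective varieties involved. Its eigenvalues on their $H^n$ have weight $n$ [De1]. A subscript $n$ will denote the sum of the generalised eigenspaces of weight $n$.

The descent spectral sequence $H^q(Y_p)\Rightarrow H^{p+q}(\bar Z)$ shows that $H^n(\bar Z)$ has weights $\le n$, and that
$$H^n(\bar Z)_n\xrightarrow{\ \sim\ }\operatorname{Ker}\big(\partial_0^*-\partial_1^*:H^n(Y_0)\to H^n(Y_1)\big).$$
Apply the same argument to a hypercover of $B$ beginning with $Y'$. It shows that $H^n(B)$ has weights $\le n$ and that $H^n(B)_n$ injects into $H^n(Y')$.

Now use the exact sequence
$$H^{n-1}(B)\to H^n_c(Z)\to H^n(\bar Z)\to H^n(B).$$
It follows that $H^n_c(Z)$ has weights $\le n$, and that
$$0\to H^n_c(Z)_n\to H^n(Y_0)\to H^n(Y_1)\oplus H^n(Y')$$
is exact. Take $n=2d-j$ and dualise, noting that $A^j=H_c^{2d-j}(Z)^\vee(-d)$ as a Galois module. This proves the claim. It also shows that *$A^j$ has weights $\ge j$, and $\tilde\omega(H^j(W))$ is its part of weight $j$*.

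**Step 3. Proof of 3.1(1).** By (S) there is a morphism $\sigma:W\to R$ with $H(\iota\sigma\iota)=H(\iota)$. Put $e=1-\iota\sigma$. Then $\omega\cdot e=\omega$, and
$$\operatorname{Ker}H(e)=\operatorname{Im}H(\iota)=\operatorname{Ker}\tilde\omega.$$
Given $u$, write $u=\omega\cdot g_0$ by Step 1, and take $g=eg_0$. Then $\omega\cdot g=u$, and $H(g)$ has the same kernel as $\tilde\omega\circ H(g_0)=\tilde u$.

**Step 4. Proof of 3.1(2).** Since $K$ is defined over $k$, Frobenius acts on $A$ by algebra automorphisms. So weights add under multiplication. Let $A_{(s)}$ be the sum over $j$ of the parts of weight $j+s$ of $A^j$. By Step 2,
$$A=\bigoplus_{s\ge0}A_{(s)}$$
is an algebra grading, and $A_{(0)}=\operatorname{Im}\tilde\omega$. The ideal $\bigoplus_{s>0}A_{(s)}$ is nilpotent, so its image in the semisimple quotient $\bar A$ is zero. Hence $\pi(A_{(0)})=\bar A$. ∎

## 4. Algebraicity of the projectors

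We keep the notation of §3. Using only (S) and (K), we show that the projectors of the decomposition of $G$ are induced by cycles on $Z$. Let $e_i^m\in\bar A^0$ be the projector onto the summand $\mathcal{IC}(L^m_i)[d_i]$ of $G^m$.

**4.1 Theorem.** *Each $e_i^m$ lies in the image of $\pi\rho:\operatorname{End}(M)\to\bar A^0$.*

The proof is at the end of the section. We first give $\bar A$ the structure of a motive.

### The motive of the endomorphism algebra

A *motivic space* is a graded vector space identified with $H(E)$ for some $E\in\mathcal M$. A homogeneous linear map between motivic spaces is *motivic* if it is induced by a morphism of $\mathcal M$, after a Tate twist if necessary. An element of $H^{2r}(E)$ is *algebraic* if it is the class of a morphism $\mathbf 1(-r)\to E$. Motivic spaces have tensor products and duals, and the identity of $H(E)$ is an algebraic element of $H(E)\otimes H(E)^\vee$.

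**4.2 Lemma.** *Let $\varphi$ be a motivic map.*

1. *Its kernel and image are motivic direct summands. A map induced by $\varphi$ on motivic subspaces or quotients is motivic.*
2. *An algebraic element of $\operatorname{Im}\varphi$ is the image of an algebraic element. In particular, if $\varphi$ is injective in the degree of $x$ and $\varphi(x)$ is algebraic, then $x$ is algebraic.*

*Proof.* By (S), every morphism of $\mathcal M$ is a split epimorphism followed by a split monomorphism. This gives (1), since induced maps are obtained by composing with inclusions and projections of direct summands. It also gives a motivic $\sigma$ with $\varphi\sigma\varphi=\varphi$. If $y\in\operatorname{Im}\varphi$ is algebraic, then so is $\sigma(y)$, and $\varphi\sigma(y)=y$. ∎

**4.3 Proposition.** *The algebra $\bar A$ is a motivic space in such a way that:*

1. *the product $\bar A\otimes\bar A\to\bar A$ is motivic;*
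2. *$\pi\tilde u:H(N)\to\bar A$ is motivic for every family $u:N\otimes M\to M$;*
3. *every algebraic element of $\bar A^0$ lies in $\pi\rho(\operatorname{End}M)$.*

*Proof.* **Step 1.** Let $A'=\operatorname{Im}\tilde\omega\subset A$. Applying 3.1(1) to $u=\omega$ shows that $\operatorname{Ker}\tilde\omega$ is the kernel of a motivic map. So $A'=H(E')$ for a quotient $E'$ of $W$ in $\mathcal M$.

Applying 3.1(1) to $u=1_M$ shows that $1\in A'$. Applying it to $u=\omega\circ(1\otimes\omega)$ gives a morphism $\mu:W\otimes W\to W$ which, by the formulas in 2.2, satisfies
$$\tilde\omega\big(H(\mu)(y\otimes y')\big)=\tilde\omega(y)\,\tilde\omega(y').$$
Thus $A'$ is a subalgebra of $A$, and its product is motivic.

**Step 2.** Let $t(x)$ be the ordinary trace of left multiplication by $x$ on $A'$. We check that $t$ is motivic. By (K), there is an endomorphism $\varepsilon$ of $E'$ acting as $(-1)^j$ on $H^j(E')$. Consider the composite
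$$E'\longrightarrow E'\otimes E'^\vee\xrightarrow{\ \varepsilon\otimes1\ }E'\otimes E'^\vee\longrightarrow\mathbf 1,$$
where the first arrow is adjoint to the product and the last is evaluation. Evaluation computes the supertrace, and $\varepsilon$ cancels its signs. So the composite induces $t$.

It follows that
$$J=\{x\in A' : t(xy)=0\text{ for all }y\in A'\}$$
is the kernel of a motivic map $A'\to A'^\vee$. For a finite dimensional algebra in characteristic zero, this kernel of the trace form is the Jacobson radical.

On the other hand, $\pi|_{A'}$ maps onto the semisimple algebra $\bar A$ by 3.1(2), and has nilpotent kernel. So its kernel is also the radical. Hence $\bar A=A'/J$ is a motivic quotient of $H(W)$, and its product is motivic.

**Step 3.** For (2), write $u=\omega\cdot g$. Then $\pi\tilde u=\pi\tilde\omega\circ H(g)$ is motivic. For (3), by 4.2(2) an algebraic element of $\bar A^0$ is the image under $\pi\tilde\omega$ of the class of some $g:\mathbf 1\to W$. It therefore equals $\pi\rho(\omega\cdot g)$. ∎

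### Proof of Theorem 4.1

By 4.3(3) it suffices to show that $e^m_i$ is algebraic. By 4.3(1) and (2), the homogeneous algebraic elements span a unital $\mathbb Q$-subalgebra of $\bar A$.

**Step 1. Perverse degrees.** Let $e^m$ be the projector onto $G^m$, and put $\theta=\sum_m(m-d)e^m$. Then $[\theta,x]=jx$ for $x\in\bar A^j$.

An $f$-ample divisor class, pushed forward along the diagonal $X\to Z$, is a morphism $M(-1)\to M$. By 4.3(2), its image $\eta\in\bar A^2$ is algebraic.

By 2.3(3), $G$ is the direct sum of the $\eta^sP_j$ for $0\le s\le j$, where $P_j=\operatorname{Ker}(\eta^{j+1}|G^{d-j})$. Define $\Lambda\in\bar A^{-2}$ by
$$\Lambda\eta^s=s(j-s+1)\,\eta^{s-1}\quad\text{on }P_j.$$
Then $[\eta,\Lambda]=\theta$, so $(\eta,\theta,\Lambda)$ is an $\mathfrak{sl}_2$-triple. Under the adjoint action, $\bar A$ is a finite dimensional representation of $\mathfrak{sl}_2$ with weight spaces $\bar A^j$. Hence the motivic map $(\operatorname{ad}\eta)^2$ is injective on $\bar A^{-2}$. Now
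$$(\operatorname{ad}\eta)^2(\Lambda)=[\eta,\theta]=-2\eta$$
is algebraic. By 4.2(2), $\Lambda$ is algebraic. So is $\theta=[\eta,\Lambda]$, and so is each $e^m$, which is a polynomial in $\theta$ with rational coefficients.

**Step 2. Supports.** Let $C\subset S$ be closed, with complement $U$. Let $c\in\bar A^0$ be the central projector onto the sum of the simple subobjects of $G$ supported in $C$.

Apply 4.3 also to $f^{-1}(U)\to U$, and let $r:\bar A\to\bar A_U$ be the restriction map. The restriction of $\omega$ to $U$ is a family, so $r\circ\pi\tilde\omega$ is motivic by 4.3(2). Since $\pi\tilde\omega$ is a motivic surjection, $r$ is motivic. Hence $I=\operatorname{Ker}r$ is a motivic subspace.

An endomorphism of $G$ vanishes on $U$ exactly when its image is supported in $C$. So $I=c\bar A$, an algebra with unit $c$. Left multiplication
$$I\longrightarrow\operatorname{End}_Q(I)=I\otimes I^\vee$$
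is motivic and injective. It sends $c$ to the identity, which is algebraic. By 4.2(2), $c$ is algebraic.

**Step 3.** Let $c_i$ be the projector of Step 2 for $C=T_0\cup\dots\cup T_i$, and put $c_{-1}=0$. Then $e_i^m=e^m(c_i-c_{i-1})$ is algebraic. ∎

## 5. The decomposition and its uniqueness

We now prove the main theorem, in the notation of 2.3. The variety $X$ need not be equidimensional.

**5.1 Theorem.** *Assume the standard conjectures and Murre's conjecture over $k$. Let $S$ be quasiprojective, $X$ smooth and $f:X\to S$ projective.*

1. *There is a noncanonical decomposition in $CH\mathcal M(S)$*
$$h_SX=\bigoplus_{m,i}M_i^m,$$
*together with isomorphisms $\rho(M_i^m)\cong\mathcal{IC}(L_i^m)[d_i-m]$.*
2. *The monomorphisms*
$$\tau_{\le m}=\bigoplus_{l\le m}\bigoplus_iM_i^l\longrightarrow h_SX$$
*are independent of the decomposition, up to a unique isomorphism over $h_SX$. Consequently the quotients $M^m=\tau_{\le m}/\tau_{\le m-1}\cong\bigoplus_iM^m_i$ are determined up to canonical isomorphism.*
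3. *The decomposition $M^m=\bigoplus_iM^m_i$ is unique.*

Besides 4.1, we need the following result, which is proved afterwards.

**5.2 Theorem.** *Under the same assumptions:*

1. *An endomorphism in $CH\mathcal M(S)$ with zero realisation is nilpotent.*
2. *If $\operatorname{Hom}(\rho M_1,\rho M_2[j])=0$ for all $j<0$, then $\rho$ is injective on $\operatorname{Hom}(M_1,M_2)$.*

*Proof of 5.1.* **Step 1. Existence.** Treating the components of $X$ separately, we may assume that $X$ is connected. Choose distinct rational numbers $\lambda_i^m$, one for each nonzero $e^m_i$. By 4.1 there is an $x\in\operatorname{End}(h_SX)$ with
$$\pi\rho(x)=\sum\lambda_i^me_i^m.$$
Put $\chi(t)=\prod(t-\lambda_i^m)$. Then $\pi\rho(\chi(x))=0$. Since $\operatorname{Ker}\pi$ is nilpotent, a power of $\chi(x)$ has zero realisation. By 5.2(1), $\chi(x)^n=0$ for some $n$.

The Chinese remainder theorem, applied to $\mathbb Q[t]/(\chi^n)$, now gives orthogonal projectors $\Pi_i^m\in\mathbb Q[x]$ with sum $1$ and with $\pi\rho(\Pi_i^m)=e_i^m$. Set $M_i^m=(X,\Pi_i^m,0)$, and $M_i^m=0$ when $e_i^m=0$.

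The perverse cohomology of $\rho(M_i^m)$ is the image of $e_i^m$. It is concentrated in degree $m$, where it equals $\mathcal{IC}(L_i^m)[d_i]$. This gives the isomorphism in (1).

**Step 2. The filtration.** Take two decompositions as in (1). Let $p$ and $p'$ be their projectors onto $\tau_{\le m}$ and $\tau'_{\le m}$. The realisation of $\operatorname{Im}p$ lies in perverse degrees $\le m$, and that of $\operatorname{Im}(1-p')$ lies in degrees $>m$. Hence
$$\operatorname{Hom}\big(\rho\operatorname{Im}p,\ \rho\operatorname{Im}(1-p')[j]\big)=0\quad\text{for all }j\le0.$$
By 5.2(2), $(1-p')p=0$. By symmetry, $(1-p)p'=0$. So the two monomorphisms factor through each other, necessarily by unique and mutually inverse isomorphisms. These are compatible as $m$ varies, and therefore induce isomorphisms on the quotients $M^m$. This proves (2).

**Step 3. The supports.** Take two decompositions $\bigoplus_iM_i^m$ and $\bigoplus_iM'^m_i$ of $M^m$ with the stated realisations. For $i\ne i'$ we have
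$$\operatorname{Hom}\big(\rho M_i^m,\ \rho M'^m_{i'}[j]\big)=0\quad\text{for all }j\le0.$$
For $j<0$ this holds because both objects lie in perverse degree $m$. For $j=0$ it holds because the two semisimple perverse sheaves have no simple constituent in common. By 5.2(2), $\operatorname{Hom}(M_i^m,M'^m_{i'})=0$. So the identity of $M^m$ carries each $M_i^m$ onto $M'^m_i$, which proves (3). ∎

*Proof of 5.2.* **Step 1.** Recall that $h_S(Y\times\mathbb P^n)=\bigoplus_{s=0}^nh_SY(-s)$. Take disjoint unions and multiply components by suitable projective spaces. This shows that, after a common Tate twist, any two objects of $CH\mathcal M(S)$ are direct summands of a single $M=h_SX$ with $X$ equidimensional. We use the notation of §3 for this $X$.

**Step 2.** *Let $x,p,q\in\operatorname{End}(M)$ satisfy $\rho(x)=0$ and $\rho(q)A^j\rho(p)=0$ for all $j<0$. Then $q^nxp^n=0$ for large $n$.*

Apply 3.1(1) to the families $x$ and $q\circ\omega\circ(1\otimes p)$. We obtain $g:\mathbf 1\to W$ and $\gamma:W\to W$ with
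$$\omega\cdot g=x,\qquad \omega\cdot\gamma=q\circ\omega\circ(1\otimes p).$$
The realisation of the first family is zero. That of the second is $y\mapsto\rho(q)\tilde\omega(y)\rho(p)$, which vanishes in negative degrees. The condition on kernels in 3.1(1) therefore gives $H(g)=0$ and $H^j(\gamma)=0$ for $j<0$. By (N), $\gamma^ng=0$ for large $n$.

For every $g':\mathbf 1\to W$ we have $\omega\cdot(\gamma g')=q\circ(\omega\cdot g')\circ p$. By induction,
$$q^nxp^n=\omega\cdot(\gamma^ng)=0.$$

**Step 3.** For (1), regard the endomorphism as an element $x\in\operatorname{End}(M)$, and apply Step 2 with $p=1$ and $q=x$. This gives $x^{n+1}=0$.

For (2), let $p$ and $q$ be the projectors of $M$ onto $M_1$ and $M_2$. Then
$$\rho(q)A^j\rho(p)=\operatorname{Hom}(\rho M_1,\rho M_2[j])=0\quad\text{for }j<0.$$
A morphism $M_1\to M_2$ is an element $x\in\operatorname{End}(M)$ with $x=qxp$. If $\rho(x)=0$, Step 2 gives $x=q^nxp^n=0$. ∎
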